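\documentclass[11pt, oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VG}{\mathcal{V}}
\newcommand{\com}{\mathcal{M}}
\newcommand{\sh}{\mathcal{F}}
\newcommand{\cel}{\mathcal{C}}
\newcommand{\qp}{\mathcal{Q}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\AOT}{\overline{\mathrm{OT}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cDes}{cDes}
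\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\WH}{WH}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Det}{det}

\subjclass[2020]{05E10, 20F55, 52C35, 60J10}
\keywords{Eulerian idempotents, toric arrangements, Varchenko-Gelfand ring, Orlik-Terao algebra, Cellini's descent algebra, affine shuffles}

\title{Eulerian representations for Weyl groups and toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cellini attached to every Weyl group a commuting family of shuffles $x_k$ in its group algebra. In Type $C$ they give rise to the Eulerian idempotents. We determine, uniformly in all types, the algebra these shuffles generate and the representations on their eigenspaces. The algebra is semisimple exactly in Types $A_{n-1}$ with $n$ squarefree, $C_n$, $D_4$, $E_6$ and $G_2$, which answers a question of Brauner. When $k\equiv 1$ modulo an explicit period, the eigenspaces of $x_k$ are canonically the graded pieces of a toric Varchenko-Gelfand ring. When $k\equiv 0$, those with nonzero eigenvalue are isomorphic to the graded pieces of the Artinian Orlik-Terao algebra. Both statements come from an equivariant spectral theorem for real toric arrangements, a counterpart of the theorem of Bidigare, Hanlon and Rockmore.
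\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is a family of commuting elements in the group algebra of a Weyl group $W$, together with the decompositions of the regular representation that they define.

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r$, with Weyl group $W$, coroot lattice $Q^\vee$ and open fundamental alcove $A$. For $k\geq 1$ the dilated alcove $kA$ is tiled by $k^r$ alcoves. Recording their orientations gives
\[
x_k:=\sum_{w\in W}\#\{u\in Q^\vee: u+w^{-1}A\subseteq kA\}\cdot w .
\]
These elements are due to Cellini \cite{cellini}, who proved that $x_kx_l=x_{kl}$. Up to the factor $k^{-r}$ they are Fulman's \emph{affine shuffles} \cite{fulman}. We call their span $\cel\subseteq\Q W$ \emph{Cellini's algebra}.

In \cite{brauner}, Brauner showed that the classical theory of Eulerian idempotents carries over to the coincidental reflection groups. There is a commutative subalgebra spanned by sums of elements with a fixed number of descents, it is generated by a shuffle, and the eigenspaces of that shuffle are isomorphic to the graded pieces of the Varchenko-Gelfand ring. She also showed that this subalgebra does not exist in the remaining types. She then asked \cite[\S 6]{brauner} whether Cellini's algebra, which exists for every Weyl group, can be described by flat-orbit idempotents and a Barr-like element, and whether it is semisimple outside Type $C$. We answer both questions, and construct from the $x_k$ a theory of Eulerian representations for all Weyl groups.

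\subsection*{Motivating story: Types $A$ and $C$}
In Type $C_n$ with $k$ odd,
\begin{equation}\label{eq:typeC}
x_k=\sum_{w\in W}\binom{\frac{k-1}{2}+n-\des(w)}{n}\,w .
\end{equation}
This is the generating function for the hyperoctahedral Eulerian idempotents of F.~Bergeron and N.~Bergeron \cite{BB}. By \cite{brauner}, its eigenspaces are isomorphic to the graded pieces of the Varchenko-Gelfand ring.

Type $A$ leads to a different ring. Here the $x_k$ are related to riffle shuffles followed by cuts \cite{fulman}, and so to Whitehouse's lifts of the Eulerian representations from $S_{n-1}$ to $S_n$ \cite{whitehouse}. Early and Reiner \cite{ER} interpreted these lifts through the cohomology of the space of $n$ distinct points in $SU(2)$ modulo translation. Moseley, Proudfoot and Young \cite{MPY} conjectured that this cohomology is isomorphic, as a graded representation, to the Artinian Orlik-Terao algebra of the braid arrangement. Pagaria \cite{pagaria} proved their conjecture.

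We will see that both phenomena have counterparts in every type. The residue class of $k$ decides which one appears.

\subsection*{Methods}
The element $x_k$ describes how multiplication by $k$ on a compact torus moves the chambers of a \emph{toric} arrangement. We study this operator $\psi_k$ for any essential arrangement of kernels of characters. The main tool is a sheaf version of the Varchenko-Gelfand filtration. Its graded pieces are constant sheaves on the \emph{layers} of the arrangement, and the operators $\psi_k$ force its spectral sequence to degenerate.

Several of these ideas have precedents. Denham \cite{denham} used the Varchenko-Gelfand filtration to study the hyperplane walks of Bidigare, Hanlon and Rockmore \cite{BHR}. Degeneration by weights is a standard device for complex arrangements (Totaro \cite{totaro}, C.~Dupont \cite{cdupont}), where the trace along multiplication by $k$ has also been used \cite{BCG}. For graphical arrangements, whose period $N$ below is $1$, a filtered ring of functions on toric chambers is studied in \cite{CDHP} and related to the Orlik-Terao algebra in \cite{CP}; see also \cite{canonical}. The part of our resolution \eqref{eq:resolution} coming from layers through the origin should be compared with the exterior-power sheaf homology of Everitt and Turner \cite{ET} and with J.~Dupont's treatment of Hadwiger invariants \cite{jdupont}.

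\subsection*{Results for toric arrangements}
Let $F$ be the space of functions on the chambers of a toric arrangement of rank $r$. Let $\VG=\bigoplus_p\VG^p$ be its toric Varchenko-Gelfand ring (Definition \ref{def:vg}) and $N$ its period (Section \ref{sec:basics}). Each layer $C$ has a tangent space $V_C$ and a local top Varchenko-Gelfand component $\VG_C$.

\begin{theorem}[Theorem \ref{thm:main}]
There is a canonical isomorphism $F\cong\bigoplus_{p=0}^r\VG^p$ under which $\psi_k$ acts on $\VG^p$ as $k^{r-p}\theta_k$. Here $\theta_k$ depends only on $k$ modulo $N$, and $\theta_1=1$. For every symmetry $g$ of the arrangement,
\[
\sum_{p=0}^r\tr(g\theta_k\mid\VG^p)\,t^{r-p}=\sum_{C:\ kgC=C}\tr(g\mid\VG_C)\,\det(t-g\mid V_C).
\]
\end{theorem}

This determines the eigenvalues of every $\psi_k$ and the character of each generalized eigenspace.

\subsection*{Results for Weyl groups}
The coefficients of $x_k$ are quasi-polynomials in $k$ with period $N$. The constituents for $k\equiv1$ and $k\equiv0$ define two families of orthogonal idempotents, $E_p$ and $E_p^\circ$.

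\begin{theorem}[Theorems \ref{thm:weyl1} and \ref{thm:weyl0}]
Let $W$ be any irreducible Weyl group and $0\leq p\leq r$.
\begin{enumerate}
\item If $k>1$ and $k\equiv1\pmod N$, the $k^{r-p}$-eigenspace of $x_k$ is $E_p\R W$. It is canonically isomorphic to $\VG^p$.
\item If $k\equiv0\pmod N$, the $k^{r-p}$-eigenspace of $x_k$ is $E_p^\circ\R W$. It is isomorphic to the degree $p$ part of the Artinian Orlik-Terao algebra of $W$, and to the weight $r-p$ part of the translational scissors congruence group of rational alcoved polytopes.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{thm:cellini}, Corollary \ref{cor:semisimple}]
The algebra $\cel\times\Q$ is a product of $r+1$ algebras of power maps on roots of unity, which can be read from the extended Dynkin diagram. In particular $\cel$ is semisimple if and only if $\Phi$ has Type
\[
A_{n-1}\ (n\text{ squarefree}),\qquad C_n,\qquad D_4,\qquad E_6,\qquad G_2 .
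\]
For $r\geq2$ it is not contained in the span of any family of flat-orbit idempotents.
\end{theorem}

Our methods need a lattice, so they say nothing about noncrystallographic groups. We obtain characters, but no combinatorial rule for the decomposition into irreducibles.

\subsection*{Outline}
Section \ref{sec:toric} introduces toric arrangements and their shuffles. Section \ref{sec:rings} recalls the Varchenko-Gelfand and Orlik-Terao rings and defines the toric Varchenko-Gelfand ring. Section \ref{sec:general} treats arbitrary toric arrangements and Section \ref{sec:weyl} treats Weyl groups. Section \ref{sec:future} lists open questions.

\section{Real toric arrangements}\label{sec:toric}

Functions and cohomology have real coefficients unless we say otherwise.

\subsection{Basics}\label{sec:basics}
Let $V$ be a real vector space of dimension $r\geq 1$, let $L\subset V$ be a lattice, and put $T:=V/L$. Let $X=-X$ be a finite set of nonzero linear forms that are integral on $L$ and span $V^*$. The \emph{toric arrangement} of $X$ consists of the possibly disconnected subgroups
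\[
H_\alpha:=\{x\in T:\alpha(x)=0\text{ in }\R/\Z\},\qquad\alpha\in X .
\]
Its \emph{chambers} are the components of $\com:=T-\bigcup_\alpha H_\alpha$. Each is the homeomorphic image of a bounded convex chamber of the periodic arrangement $\{\alpha\in\Z\}$ in $V$, and is therefore contractible. Throughout, $G$ is a finite group of linear maps of $V$ preserving $L$ and $X$.

A \emph{layer} is a connected component $C$ of an intersection of some of the $H_\alpha$, including $T$ itself. Put
\[
X_C:=\{\alpha\in X:C\subseteq H_\alpha\},\qquad V_C:=\bigcap_{\alpha\in X_C}\ker\alpha .
\]
Then $C$ is a coset of the subtorus with tangent space $V_C$. For $k\geq1$, the set $kC$ is again a component of the group $\bigcap_{\alpha\in X_C}H_\alpha$. So it is a layer, with
\[
V_{kC}=V_C,\qquad X_{kC}\supseteq X_C .
\]
The \emph{order} $\ord(C)$ is the least $d\geq1$ with $0\in dC$. The \emph{period} $N$ is the least common multiple of the orders of the layers. The layer $kC$ depends only on $k$ modulo $N$.

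\subsection{Shuffle operators}
Let $F:=H^0(\com)$ be the ring of functions on chambers, with $(gf)(x)=f(g^{-1}x)$ for $g\in G$.

\begin{definition}
For $k\geq1$, the \emph{$k$-shuffle} $\psi_k:F\to F$ is
\[
(\psi_kf)(x):=\sum_{y\in T:\ ky=x}f(y).
\]
\end{definition}

If $ky\in\com$ then $y\in\com$, and multiplication by $k$ is a covering map, so $\psi_kf$ does lie in $F$. The $\psi_k$ commute with $G$, and $\psi_k\psi_l=\psi_{kl}$. If a random point of $T$ has density $f$, then its $k$-th multiple has density $k^{-r}\psi_kf$. This is the geometric model of the riffle shuffle \cite{BD}, applied to an arbitrary arrangement.

\subsection{Weyl arrangements}\label{sec:weylsetup}
Take $X=\Phi\subset V^*$ and $L=Q^\vee$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\tilde\alpha=\sum_{i\geq1}n_i\alpha_i$ the highest root. Let $\omega_1,\dots,\omega_r$ be the fundamental coweights, which span the coweight lattice $P^\vee$. Set
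\[
\alpha_0:=-\tilde\alpha,\qquad n_0:=1,\qquad\omega_0:=0,\qquad h:=n_0+\dots+n_r .
\]
For $I\subseteq\{0,\dots,r\}$ write $n_I:=\sum_{i\in I}n_i$ and $\omega_I:=\sum_{i\in I}\omega_i$. The \emph{cyclic descent set} of $w\in W$ is
\[
\cDes(w):=\{0\leq i\leq r:w\alpha_i<0\}.
\]
Up to scaling, the only relation among the $\alpha_i$ is $\sum_{i\geq0}n_i\alpha_i=0$. Hence the sets $\cDes(w)$ are exactly the nonempty proper subsets of $\{0,\dots,r\}$.

The affine Weyl group acts simply transitively on alcoves, so $W$ acts simply transitively on the chambers of $T$. We identify
\[
\R W=F,\qquad w\longleftrightarrow\mathbf 1_{w^{-1}A}.
\]
Then $g\in W$ acts by right multiplication by $g^{-1}$, and right ideals are $W$-representations.

It costs nothing to allow an intermediate lattice $Q^\vee\subseteq\Lambda\subseteq P^\vee$. Define
\begin{equation}\label{eq:cI}
c_I^\Lambda(k):=\#\Big\{y\in\Z_{\geq0}^{r+1}:\ \sum_in_iy_i=k,\quad\sum_iy_i\omega_i\in\Lambda,\quad y_i\geq1\text{ for }i\in I\Big\}
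\end{equation}
and
\[
x_k^\Lambda:=\frac1{[\Lambda:Q^\vee]}\sum_{w\in W}c^\Lambda_{\cDes(w)}(k)\,w .
\]
Let $\cel_\Lambda$ be the $\Q$-span of the $x_k^\Lambda$. We omit $\Lambda$ when it is $Q^\vee$.

\begin{prop}[cf.\ Cellini \cite{cellini}]\label{prop:cellini}
For $\Lambda=Q^\vee$ this is the element $x_k$ of the Introduction, and $\psi_k$ is left multiplication by $x_k$. For every $\Lambda$ one has $x_k^\Lambda x_l^\Lambda=x_{kl}^\Lambda$.
\end{prop}

\begin{proof}
For $u\in\Lambda$ put $y_i=\alpha_i(u)$ for $i\geq1$ and $y_0=k+\alpha_0(u)$, so that $\sum n_iy_i=k$ and $u=\sum y_i\omega_i$. On $w^{-1}A$, the form $\alpha_i$ takes values in $(-1,0)$ if $i\in\cDes(w)$ and in $(0,1)$ otherwise. Therefore $u+w^{-1}A$ either lies in $kA$ or misses it, and it lies in $kA$ exactly when $y$ is counted by $c^\Lambda_{\cDes(w)}(k)$.

Let $\pi_\Lambda:F\to F$ average over translations by $\Lambda/Q^\vee$. It commutes with $W$, which acts trivially on $P^\vee/Q^\vee$. The first paragraph shows that $\pi_\Lambda\psi_k(\mathbf 1_A)=x_k^\Lambda$. Since $\pi_\Lambda\psi_k$ commutes with right multiplication, it is left multiplication by $x_k^\Lambda$. Finally, $\psi_k$ intertwines translation by $z$ with translation by $kz$. Thus $\pi_\Lambda\psi_k\pi_\Lambda=\pi_\Lambda\psi_k$, and $(\pi_\Lambda\psi_k)(\pi_\Lambda\psi_l)=\pi_\Lambda\psi_{kl}$.
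\end{proof}

\section{The Varchenko-Gelfand and Orlik-Terao rings}\label{sec:rings}

\subsection{The linear Varchenko-Gelfand ring}
Let $Y$ be a finite set of nonzero linear forms on $V$, and let $P(Y)$ be the ring of functions on the chambers of the central arrangement $\{\ker\alpha\}_{\alpha\in Y}$. The \emph{Heaviside function} of $\alpha$ is the indicator function of $\{\alpha>0\}$. Let $P_p(Y)$ be the span of the products of at most $p$ Heaviside functions, with $P_{-1}(Y)=0$. If $Y'\subseteq Y$ then $P_p(Y')\subseteq P_p(Y)$. For a flat $U$ of codimension $s$, set
\[
Y_U:=\{\alpha\in Y:U\subseteq\ker\alpha\},\qquad\VG_U:=P_s(Y_U)/P_{s-1}(Y_U).
\]
Let $\WH_U$ be the top reduced homology of the open interval $(V,U)$ in the intersection lattice, with $\WH_V=\R$. Its dimension is $|\mu(V,U)|$.

\begin{theorem}\label{thm:linear}
{\rm (Varchenko-Gelfand \cite{VG}, Sundaram-Welker \cite{SW}, Moseley \cite{moseley}; see Brauner \cite[\S\S 3, 5]{brauner}).}
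\begin{enumerate}
\item If $p$ is at least the rank of $Y$, then $P_p(Y)=P(Y)$.
\item The inclusions $P(Y_U)\subseteq P(Y)$ induce an isomorphism
\[
\bigoplus_{\codim U=p}\VG_U\ \cong\ P_p(Y)/P_{p-1}(Y).
\]
\item For any finite group of linear maps preserving $Y$ and $U$, there is an isomorphism of representations $\VG_U\cong\WH_U\otimes\Det_{V/U}$.
\end{enumerate}
\end{theorem}

\subsection{The Orlik-Terao algebra}
The \emph{Orlik-Terao algebra} $\OT$ is the algebra of rational functions on $V$ generated by the $1/\alpha$ for $\alpha\in X$, each placed in degree one. The \emph{Artinian Orlik-Terao algebra} is
\[
\AOT:=\OT/(\vartheta_v:v\in V),\qquad\vartheta_v:=\sum_{\alpha\in X}\frac{\alpha(v)}{\alpha}.
\]
For a flat $U$ of codimension $s$, let $J_U$ be the span of the fractions $1/(\beta_1\cdots\beta_s)$ with $\beta_i\in X$ and $\bigcap_i\ker\beta_i=U$.

\begin{theorem}\label{thm:OTknown}\leavevmode
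\begin{enumerate}
\item {\rm (Brion-Vergne \cite{BV}, Terao \cite{terao}).} Differentiation gives an isomorphism of graded vector spaces $\bigoplus_U\Sym(V/U)\otimes J_U\cong\OT$.
\item {\rm (Proudfoot-Speyer \cite{PS}).} The ring $\OT$ is Cohen-Macaulay of dimension $r$. Every complex point of it is given by a flat $U$ and a vector $v\in V\otimes\C$ with $\alpha(v)\neq0$ for all $\alpha\in X_U$. At this point $1/\alpha$ has the value $1/\alpha(v)$ for $\alpha\in X_U$, and $0$ otherwise.
\end{enumerate}
\end{theorem}

These known results determine the character of $\AOT$.

\begin{prop}\label{prop:OTchar}
For $g\in G$,
\[
\sum_p\tr(g\mid\AOT^p)\,t^{r-p}=\sum_{U:\ gU=U}\tr(g\mid\VG_U)\,\det(t-g\mid U).
\]
\end{prop}

\begin{proof}
Multiplication by a volume form on $V/U$ identifies $J_U\otimes\Det_{V/U}$ with the space of top-degree logarithmic forms of $X_U$. This is the top piece of the Orlik-Solomon algebra, which is isomorphic to $\WH_U$ \cite{orlikterao}. So $J_U\cong\VG_U$ by Theorem \ref{thm:linear}(3). By Theorem \ref{thm:OTknown}(1), the graded trace of $g$ on $\OT$ is
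\[
\sum_{U:\ gU=U}\frac{z^{\codim U}\tr(g\mid\VG_U)}{\det(1-zg\mid V/U)} .
\]
At the point $(U,v)$ of Theorem \ref{thm:OTknown}(2), the element $\vartheta_v$ has the value $|X_U|$. Hence the only common zero of the $\vartheta_v$ is the origin, and a basis of $V$ gives a regular sequence in $\OT$. The map $v\mapsto\vartheta_v$ is equivariant, so passing to $\AOT$ multiplies the graded trace by $\det(1-zg\mid V)$. Now put $z=1/t$ and multiply by $t^r$.
\end{proof}

\subsection{The toric Varchenko-Gelfand ring}
For $x\in T$ let $X_x:=\{\alpha\in X:x\in H_\alpha\}$. Near $x$ the toric arrangement looks like the central arrangement of $X_x$, so every $f\in F$ has a germ $f_x\in P(X_x)$. Heaviside functions need not exist globally on $T$, and we use the germs in their place.

\begin{definition}\label{def:vg}
Let $F_p:=\{f\in F:f_x\in P_p(X_x)\text{ for all }x\in T\}$. Then $F_pF_q\subseteq F_{p+q}$ and $F_r=F$. The \emph{toric Varchenko-Gelfand ring} is
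\[
\VG:=\bigoplus_{p=0}^r\VG^p,\qquad\VG^p:=F_p/F_{p-1}.
\]
For a layer $C$ of codimension $s$, put $\VG_C:=P_s(X_C)/P_{s-1}(X_C)$.
\end{definition}

Let $j:\com\to T$ be the inclusion and $\sh:=j_*\R_\com$. Let $\sh_p\subseteq\sh$ be the subsheaf of sections whose germ at each point $x$ lies in $P_p(X_x)$. If this condition holds at $x$, it holds at all nearby points. So the stalk of $\sh_p$ at $x$ is $P_p(X_x)$, and its space of global sections is $F_p$. Write $\underline{\VG_C}$ for the constant sheaf on $C$ with value $\VG_C$, extended by zero to $T$.

\begin{prop}\label{prop:sheaf}
One has $H^q(T,\sh)=0$ for $q>0$. There are canonical isomorphisms
\[
\sh_s/\sh_{s-1}\cong\bigoplus_{\codim C=s}\underline{\VG_C}.
\]
\end{prop}

\begin{proof}
A small ball in $T$ meets $\com$ in a disjoint union of convex sets. So the higher direct images of $\R_\com$ under $j$ vanish, and $H^q(T,\sh)=H^q(\com)$. This is zero for $q>0$ because the chambers are contractible.

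Choose an open ball $B$ about $0\in V$ on which $|\alpha|<1/2$ for all $\alpha\in X$. Let $C$ be a layer of codimension $s$. On the open set $C+B$, each $\alpha\in X_C$ has the well-defined real lift $c+b\mapsto\alpha(b)$. An element of $P(X_C)=P_s(X_C)$ is a function of the signs of these lifts, so it defines a section of $\sh_s$ over $C+B$. Elements of $P_{s-1}(X_C)$ give sections of $\sh_{s-1}$.

Suppose the lifts vanishing at $c+b$ have rank $s$. Then $b\in V_C$, and so $c+b\in C$. At a point outside $C$ they therefore have smaller rank, and by Theorem \ref{thm:linear}(1) the germ of our section lies in $\sh_{s-1}$. Thus each element of $\VG_C$ gives a section of $\sh_s/\sh_{s-1}$ supported on $C$. This defines a map $\underline{\VG_C}\to\sh_s/\sh_{s-1}$.

The layers through a point $x$ correspond, by $C\mapsto V_C$, to the flats of $X_x$. On stalks at $x$, the sum of the maps just defined is the isomorphism of Theorem \ref{thm:linear}(2).
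\end{proof}

\section{Eulerian representations for toric arrangements}\label{sec:general}

\subsection{The spectral theorem}
Put
\[
K^{s,q}:=\bigoplus_{\codim C=s}\VG_C\otimes{\textstyle\bigwedge^q}V_C^* ,
\]
which is zero unless $s+q\leq r$. The inclusion $X_C\subseteq X_{kC}$ induces a map $\iota:\VG_C\to\VG_{kC}$. Let $\theta_k$ be the endomorphism of $K^{s,q}$ that sends the summand of $C$ to the summand of $kC$ by $\iota\otimes1$. It commutes with $G$ and depends only on $k$ modulo $N$. Moreover $\theta_1=1$ and $\theta_k\theta_l=\theta_{kl}$.

\begin{theorem}\label{thm:main}
For every toric arrangement as in Section \ref{sec:basics}, the following hold.
\begin{enumerate}
\item For $0\leq p\leq r$ there is a $G$-equivariant exact sequence
\begin{equation}\label{eq:resolution}
0\to\VG^p\to K^{p,0}\to K^{p-1,1}\to\cdots\to K^{0,p}\to0 .
\end{equation}
Its maps commute with the $\theta_k$, and $\psi_k$ induces $k^{r-p}\theta_k$ on $\VG^p$.
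\item There is a unique decomposition $F=\bigoplus_{p=0}^rF^{(p)}$ such that $\psi_k$ acts on $F^{(p)}$ as $k^{r-p}$ whenever $k\equiv1\pmod N$. It is stable under $G$ and all $\psi_k$. One has $F_p=F^{(0)}\oplus\dots\oplus F^{(p)}$, so the projection $F^{(p)}\to\VG^p$ is an isomorphism.
\item For $g\in G$ and $k\geq1$,
\begin{equation}\label{eq:trace}
\sum_{p=0}^r\tr(g\theta_k\mid\VG^p)\,t^{r-p}=\sum_{C:\ kgC=C}\tr(g\mid\VG_C)\,\det(t-g\mid V_C).
\end{equation}
\end{enumerate}
\end{theorem}

If $kgC=C$ then $gX_C=X_{gC}\subseteq X_C$. So $g$ preserves $X_C$ and $V_C$, and the right side of \eqref{eq:trace} makes sense.

\begin{proof}
\emph{The spectral sequence.} Translation-invariant forms identify $H^q(C)$ with $\bigwedge^qV_C^*$. By Proposition \ref{prop:sheaf}, $H^q(T,\sh_s/\sh_{s-1})=K^{s,q}$. The finite filtration of $\sh$ therefore gives a $G$-equivariant spectral sequence with first page $K^{s,q}$, whose differential $d_m$ goes from position $(s,q)$ to position $(s-m,q+1)$. Its limit in position $(s,q)$ is the $s$-th graded piece of $H^q(T,\sh)$. This is $\VG^s$ for $q=0$ and zero for $q>0$.

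\emph{The action of $\psi_k$.} Let $[k]:T\to T$ be multiplication by $k$. Summing over the sheets of this covering defines a map of sheaves $\tau:[k]_*\sh\to\sh$, which is $\psi_k$ on global sections. If $ky=x$ then $X_y\subseteq X_x$, and scaling by $k$ fixes every chamber of a central arrangement. So on the stalk at $x$, the map $\tau$ is the sum of the inclusions
\[
\bigoplus_{ky=x}P(X_y)\longrightarrow P(X_x).
\]
In particular $\tau$ preserves the filtration. The functor $[k]_*$ is exact and preserves cohomology, so $[k]_*\sh$ has the same spectral sequence as $\sh$. Hence $\tau$ induces an endomorphism of the spectral sequence.

The description on stalks shows that $\tau$ sends $[k]_*\underline{\VG_C}$ to $\underline{\VG_{kC}}$. It does so by applying $\iota$ and summing over the sheets of the covering $C\to kC$, which has degree $k^{\dim C}$. On cohomology, summing over sheets is the transfer. Pullback along this covering multiplies $\bigwedge^qV_C^*$ by $k^q$, and pullback followed by transfer is multiplication by the degree. So the transfer is multiplication by $k^{\dim C-q}$. We conclude that
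\begin{equation}\label{eq:weight}
\tau\text{ acts on }K^{s,q}\text{ as }k^{r-s-q}\,\theta_k .
\end{equation}

\emph{Proof of (1).} Take $k=N+1$, so that $\theta_k=1$. By \eqref{eq:weight}, $\tau$ acts on the source of $d_m$ as the scalar $k^{r-s-q}$ and on its target as $k^{r-s-q+m-1}$. Thus $d_m=0$ for $m\geq2$, and the homology of $d_1$ is the limit of the spectral sequence. This is the exactness of \eqref{eq:resolution}. Every term $K^{s,q}$ in that sequence has $s+q=p$, so the remaining assertions follow from \eqref{eq:weight} for arbitrary $k$.

\emph{Proof of (2).} By (1), $\psi_{N+1}$ acts on the quotients $F_p/F_{p-1}$ by the distinct scalars $(N+1)^{r-p}$. It is therefore diagonalizable, and its eigenspaces $F^{(p)}$ split the filtration. They are stable under $G$ and the $\psi_k$, which commute with $\psi_{N+1}$. Part (1) then gives the action of each $\psi_k$ on $F^{(p)}\cong\VG^p$.

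\emph{Proof of (3).} By \eqref{eq:resolution}, the left side of \eqref{eq:trace} equals
\[
\sum_{s,q}(-1)^q\,t^{r-s-q}\tr(g\theta_k\mid K^{s,q}).
\]
Only layers with $kgC=C$ contribute. Such a layer contributes $\tr(g\mid\VG_C)\det(t-g\mid V_C^*)$. The element $g$ is real and of finite order, so it has the same characteristic polynomial on $V_C^*$ and $V_C$.
\end{proof}

We call the $F^{(p)}$ the \emph{Eulerian representations} of the toric arrangement, and let $\theta_k$ act on them through $F^{(p)}\cong\VG^p$.

Recall that the \emph{characteristic quasi-polynomial} $\chi_X(m)$ of Kamiya, Takemura and Terao \cite{KTT} counts the $m$-torsion points of $\com$. By M\"obius inversion,
\[
\chi_X(m)=\sum_{C:\ \ord(C)\mid m}(-1)^{\codim C}\dim\VG_C\cdot m^{\dim C},
\]
and this formula defines it for all $m\in\Z$.

\begin{cor}\label{cor:spectrum}
There is a multiset of pairs $(p,\eta)$, with $0\leq p\leq r$ and $\eta$ a Dirichlet character of modulus dividing $N$, such that for every $k$ the eigenvalues of $\psi_k$ are the numbers $\eta(k)k^{r-p}$. It satisfies
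\[
\sum_{(p,\eta)}\eta(k)\,k^{r-p}=(-1)^r\chi_X(1-k).
\]
The Jordan blocks of $\psi_k$ with nonzero eigenvalue have size one.
\end{cor}

\begin{proof}
Triangularize the commuting operators $\theta_k$ on $\VG^p\otimes\C$. Each diagonal entry is a homomorphism of multiplicative monoids $\Z/N\to\C$. On a factor $\Z/\ell^a$ with $\ell$ prime, such a homomorphism is either identically $1$ or a Dirichlet character. This gives the multiset. The identity is \eqref{eq:trace} with $g=1$ and $t=k$. Finally $\theta_k^{a+b}=\theta_k^a$ for some $a,b\geq1$, so the nonzero roots of the minimal polynomial of $\theta_k$ are simple.
\end{proof}

Thus $(-1)^r\chi_X(1-k)$ is a nonnegative integer combination of the functions $\eta(k)k^j$. For $k\equiv1\pmod N$ this specializes to the known nonnegativity of the coefficients of Moci's arithmetic Tutte polynomial at $(t,0)$ \cite{moci}.

\subsection{The principal part}
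The operator $\theta_N$ is idempotent. We call $F_\circ^{(p)}:=\theta_NF^{(p)}$ the \emph{principal Eulerian representations}.

An \emph{$X$-polytope} is a bounded intersection of finitely many half-spaces $\{\alpha\leq c\}$ with $\alpha\in X$ and $c\in\Q$. Consider the real span of their indicator functions, taken up to sets of measure zero. The \emph{scissors congruence group} $\Sc(X)$ is its space of coinvariants under translation by $L\otimes\Q$. Let $\Sc_i(X)$ be the subspace on which dilation by each $k\geq1$ acts as $k^i$.

\begin{theorem}\label{thm:principal}
Let $k>1$ be divisible by every prime factor of $N$. The nonzero eigenvalues of $\psi_k$ are powers of $k$. For $0\leq p\leq r$, the following are isomorphic as $G$-representations:
\begin{enumerate}
\item $F_\circ^{(p)}$;
\item the $k^{r-p}$-eigenspace of $\psi_k$;
\item $\AOT^p$;
\item $\Sc_{r-p}(X)$.
\end{enumerate}
The first two are equal as subspaces of $F$.
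\end{theorem}

\begin{proof}\leavevmode
\begin{itemize}
\item (1) and (2): We have $\theta_k\theta_N=\theta_N$, and some power of $\theta_k$ equals $\theta_N$. So $\theta_k$ is the identity on the image of $\theta_N$ and is nilpotent on its kernel. Since $\psi_k=k^{r-p}\theta_k$ on $F^{(p)}$, this also gives the statement about eigenvalues.

\item (1) and (3): A layer satisfies $NgC=C$ exactly when $0\in C$ and $gC=C$. The layers through $0$ correspond to the flats $U$ of $X$, with $\VG_C=\VG_U$. So \eqref{eq:trace} for $\theta_N$ has the same right side as Proposition \ref{prop:OTchar}, and the characters agree.

\item (1) and (4): For $m\geq1$, let $S_m$ be the span of the chambers of the periodic arrangement $\{\alpha\in\frac1m\Z\}$, modulo translation by $\frac1mL$. Then $\Sc(X)$ is the direct limit of the $S_m$, with the integers ordered by divisibility. Scaling by $m$ identifies $S_m$ with $F$. The $k$-th dilate of a chamber $c$, reduced modulo $L$, is $\psi_k\mathbf 1_c$. So both the transition map $S_m\to S_{km}$ and dilation by $k$ become $\psi_k$. Every $\psi_k$ is invertible on $\theta_NF$, and $\psi_N$ kills the kernel of $\theta_N$. The limit is therefore $\theta_NF=\bigoplus_pF_\circ^{(p)}$, and dilation by $k$ acts on $F_\circ^{(p)}$ as $k^{r-p}$. \qedhere
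\end{itemize}
\end{proof}

\begin{example}[Types $A$ and $B$]\label{ex:classical}
Let $T=(\R/\Z)^n$ with coordinates $z_i$, and consider two arrangements.
\begin{enumerate}
\item Let $X=\{\pm z_i,\ z_i-z_j\}$ and cut $T$ open to the cube $(0,1)^n$. Here $N=1$, the chambers correspond to those of the reflection arrangement of $S_n$, and $\psi_k$ is the riffle shuffle.
\item Let $X=\{\pm2z_i,\ \pm z_i\pm z_j\}$ and cut $T$ open to $(-\frac12,\frac12)^n$. Here $N=2$, the chambers correspond to those of the reflection arrangement of $B_n$, and $\psi_k$ is given by \eqref{eq:typeC} for odd $k$.
\end{enumerate}
In both cases a root $\alpha$ of the finite group satisfies $|\alpha|<1$ on the cube. So the indicator function of $\{\alpha<0\}$ is the fractional part of $\alpha$ minus $\alpha$. Near any point of $T$, this fractional part and the cube coordinates are affine functions plus multiples of Heaviside functions. The indicator function therefore lies in $F_1$, and the linear filtration $P_p$ is contained in $F_p$.

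By Theorem \ref{thm:main}, $\sum_p\dim\VG^p\,k^{n-p}=\tr\psi_k$ for $k\equiv 1\pmod N$. This trace is $\prod_{i=1}^n(k+i-1)$ in the first case and $\prod_{i=1}^n(k+2i-1)$ in the second. The linear filtration has the same graded dimensions, so $P_p=F_p$. Thus the classical Eulerian representations split the Varchenko-Gelfand filtration, which gives a canonical form of the isomorphisms in \cite{brauner} for Types $A$ and $B$.

The first arrangement is also the Type $A_n$ arrangement in $(\R/\Z)^{n+1}$ modulo the diagonal. So it has an action of $S_{n+1}$, which accounts for Whitehouse's lift. Since $N=1$, Theorem \ref{thm:principal} identifies the lifted representations with the $\AOT^p$, in agreement with \cite{ER,pagaria}.
\end{example}

\section{Eulerian representations for Weyl groups}\label{sec:weyl}

We return to the notation of Section \ref{sec:weylsetup}. The zero-dimensional layers are the $W$-translates of the vertices $\omega_i/n_i$ of $A$. The $i$-th vertex has order
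\[
N_i:=n_i\cdot(\text{order of }\omega_i\text{ in }P^\vee/Q^\vee).
\]
Every layer contains a vertex, and its order divides the order of that vertex. So $N=\operatorname{lcm}(N_0,\dots,N_r)$. Its values are listed in the table following Theorem \ref{thm:cellini}; in all types $N>1$.

\subsection{Main results}
By Theorem \ref{thm:main} and Proposition \ref{prop:cellini}, $c_{\cDes(w)}(k)$ is a polynomial in $k$ on each residue class modulo $N$. Let $\beta_w(t)$ be this polynomial for the class of $1$, and $\beta_w^\circ(t)$ the one for the class of $0$. Define elements of $\Q W$ by
\[
\sum_{p=0}^rt^{r-p}E_p:=\sum_{w\in W}\beta_w(t)\,w,\qquad\sum_{p=0}^rt^{r-p}E_p^\circ:=\sum_{w\in W}\beta_w^\circ(t)\,w .
\]
For a layer $C$, write $\WH_C$ for the space $\WH_{V_C}$ of the root subsystem $\Phi_C$.

\begin{theorem}\label{thm:weyl1}
The $E_p$ are orthogonal idempotents in $\cel$ with sum $1$. For $0\leq p\leq r$, the following are isomorphic as $W$-representations:
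\begin{enumerate}
\item $\VG^p$, the $p$-th graded piece of the toric Varchenko-Gelfand ring of $\Phi$;
\item the $k^{r-p}$-eigenspace of $x_k$ on $\R W$, for any $k>1$ with $k\equiv1\pmod N$;
\item $E_p\R W$.
\end{enumerate}
Their class in the representation ring is
\[
\sum_{q=0}^p(-1)^q\sum_{\substack{[C]\\ \codim C=p-q}}\ind_{\Stab(C)}^W\Big(\WH_C\otimes\Det_{V/V_C}\otimes{\textstyle\bigwedge^q}V_C^*\Big),
\]
where $[C]$ runs over the $W$-orbits of layers.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(2) and Proposition \ref{prop:cellini}, the eigenspace in (2) is $F^{(p)}$, which projects isomorphically onto $\VG^p$. For $k\equiv1\pmod N$, the operator $\psi_k$ is the sum over $p$ of $k^{r-p}$ times the projector onto $F^{(p)}$. Comparing coefficients of powers of $k$ shows that this projector is left multiplication by $E_p$. It is a rational polynomial in $x_{N+1}$, so $E_p\in\cel$. The last formula follows from \eqref{eq:resolution} and Theorem \ref{thm:linear}(3).
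\end{proof}

In particular $x_{N+1}$ plays the role of Barr's element for every Weyl group.

\begin{theorem}\label{thm:weyl0}
The $E_p^\circ$ are orthogonal idempotents in $\cel$. For $0\leq p\leq r$, the following are isomorphic as $W$-representations:
\begin{enumerate}
\item $\AOT^p$, the $p$-th graded piece of the Artinian Orlik-Terao algebra of $W$;
\item the $k^{r-p}$-eigenspace of $x_k$, for any $k$ divisible by every prime factor of $N$;
\item $E_p^\circ\R W$;
\item $\Sc_{r-p}(\Phi)$.
\end{enumerate}
If $e_1,\dots,e_r$ are the exponents of $W$, their dimension is the coefficient of $t^{r-p}$ in $\prod_i(t+e_i-1)$.
\end{theorem}

\begin{proof}
Comparing coefficients for $k\equiv0\pmod N$ shows that $E_p^\circ$ acts as $\theta_N$ on $F^{(p)}$ and as zero on the other summands. So $E_p^\circ=N^{p-r}x_NE_p$ lies in $\cel$ and is an idempotent with image $F_\circ^{(p)}$. Now apply Theorem \ref{thm:principal}. The dimension comes from Proposition \ref{prop:OTchar} with $g=1$, together with the factorization $\sum_U|\mu(V,U)|\,t^{\dim U}=\prod_i(t+e_i)$ \cite{orlikterao}.
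\end{proof}

\begin{example}
In Type $A_2$ the layers are $T$, three circles, and the three points of $P^\vee/Q^\vee$. So $N=3$, and \eqref{eq:trace} gives
\[
\sum_p\dim\VG^p\,t^{2-p}=(t-1)^2+3(t-1)+6=t^2+t+4 .
\]
From \eqref{eq:cI}, $x_2=1+(123)+(132)+(13)$. It acts as $4$ on the trivial representation $\VG^0$ and as $2$ on the sign representation $\VG^1$. On $\VG^2$, which is two copies of the reflection representation, its eigenvalues are $1,1,-1,-1$. The principal part is $\VG^0\oplus\VG^1\cong\AOT$.
\end{example}

\begin{example}
In Type $E_8$ there are $|W|/120^2$ vertices of order $5$. Each has $\Phi_C=A_4\times A_4$, so $\dim\VG_C=24^2$. All other layers have order dividing $12$. By \eqref{eq:trace}, the vertices of order $5$ contribute $\frac{|W|}{100}\sum_\eta\eta(k)$ to $\tr\psi_k$, where $\eta$ runs over the characters modulo $5$. Hence $x_2$ has the eigenvalues $\pm\sqrt{-1}$, each with multiplicity $|W|/100$.
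\end{example}

\subsection{The structure of Cellini's algebra}
Fix $Q^\vee\subseteq\Lambda\subseteq P^\vee$ and put $\Gamma:=P^\vee/\Lambda$. For a root of unity $\zeta$ and a character $\gamma$ of $\Gamma$, define
\[
m_\gamma(\zeta):=\#\{0\leq i\leq r:\zeta^{n_i}=\gamma(\omega_i)\},\qquad m(\zeta):=\max_\gamma m_\gamma(\zeta),\qquad Z_j:=\{\zeta:m(\zeta)>j\}.
\]
Since $m_{\gamma^k}(\zeta^k)\geq m_\gamma(\zeta)$, each finite set $Z_j$ is closed under taking powers. In particular $m(\zeta)$ depends only on the order $d$ of $\zeta$, and we write it as $m_d$.

For any finite set $Z$ of roots of unity that is closed under powers, let $\rho_k$ be the operator $[\zeta]\mapsto[\zeta^k]$ on the $\Q$-vector space with basis $Z$. Let $B(Z)$ be the commutative algebra spanned by the $\rho_k$ for $k\geq1$.

\begin{theorem}\label{thm:cellini}
There is an algebra isomorphism
\[
\cel_\Lambda\times\Q\ \cong\ \prod_{j=0}^rB(Z_j),\qquad(x_k^\Lambda,1)\longmapsto(k^j\rho_k)_{0\leq j\leq r}.
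\]
In particular $\dim\cel_\Lambda=\sum_d\varphi(d)\,m_d-1$, where $\varphi$ is Euler's function.
\end{theorem}

\begin{proof}
Both sides of the assignment are representations of the multiplicative monoid of positive integers. We show that their matrix coefficients span the same complex space of functions of $k$, namely
\[
\qp:=\operatorname{span}\{k^j\zeta^k:\ 0\leq j\leq r,\ \zeta\in Z_j\}.
\]

\emph{The pairs $(n_I,\omega_I)$.} We claim that as $I$ runs over the cyclic descent sets, $(n_I,\omega_I)$ takes every value in $\{1,\dots,h-1\}\times\Gamma$. The argument is that of Lam and Postnikov \cite{LP}. On the open box $\{0<\alpha_i<1:i\geq1\}$ the form $\tilde\alpha$ takes all values in $(0,h-1)$. So for $1\leq a\leq h-1$ the box contains an alcove on which $a-1<\tilde\alpha<a$. Translation by $P^\vee$ permutes the alcoves. We may therefore write this alcove as $u+w^{-1}A$ with $u$ in any prescribed class of $P^\vee/Q^\vee$.

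Let $I=\cDes(w)$. For $i\geq1$, the integer $\alpha_i(u)$ is $1$ if $i\in I$ and $0$ otherwise, so $u=\omega_I$. Likewise $\tilde\alpha(u)$ is $a-1$ if $0\in I$ and $a$ otherwise, so $n_I=a$. This proves the claim. No other values of $n_I$ occur, because $I$ is nonempty and proper.

\emph{The coefficients of $x_k^\Lambda$.} By \eqref{eq:cI} and orthogonality of characters,
\[
\sum_{k\geq0}c_I^\Lambda(k)\,z^k=\frac1{|\Gamma|}\sum_\gamma\gamma(\omega_I)\frac{z^{n_I}}{D_\gamma(z)},\qquad D_\gamma(z):=\prod_{i=0}^r\big(1-\gamma(\omega_i)z^{n_i}\big).
\]
By the claim and Fourier inversion on $\Gamma$, these series have the same span as the series $z^a/D_\gamma(z)$, for all $\gamma$ and $1\leq a\leq h-1$.

The polynomial $D_\gamma(z)=\prod_\zeta(1-\zeta z)^{m_\gamma(\zeta)}$ has degree $h$. By partial fractions, the coefficient sequences of $z^a/D_\gamma(z)$ for $0\leq a\leq h-1$ span
\[
\qp_\gamma:=\operatorname{span}\{k^j\zeta^k:j<m_\gamma(\zeta)\}.
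\]
Those with $a\geq1$ span the functions in $\qp_\gamma$ that vanish at $k=0$. Every $\qp_\gamma$ contains the constants, because of the factor with $i=0$, and $\sum_\gamma\qp_\gamma=\qp$. So the $c_I^\Lambda$ span the hyperplane $\{f\in\qp:f(0)=0\}$. A quasi-polynomial is determined by its values for $k\geq1$. Hence $\dim\cel_\Lambda=\dim\qp-1$, and the coefficients of $(x_k^\Lambda,1)$ span $\qp$.

\emph{The coefficients of $\rho_k$.} If $\zeta$ has order $d$, the entries in the column of $[\zeta]$ span the $d$-periodic functions of $k$. These are spanned by the $\xi^k$ with $\xi$ a power of $\zeta$. So the entries of $\rho_k$ on $Z_j$ span the same space as the $\zeta^k$ with $\zeta\in Z_j$. It follows that $\dim B(Z_j)=|Z_j|$ and that the coefficients of $(k^j\rho_k)_j$ span $\qp$.

The two families thus satisfy the same linear relations, and the assignment is an isomorphism between their spans. Each span has dimension $\dim\qp=\sum_j|Z_j|$, so each is the whole algebra on its side.
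\end{proof}

For $\Lambda=Q^\vee$, the standard tables of root systems \cite{bourbaki} give the following data. Omitted values of $m_d$ are zero.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$\Phi$ & $N$ & $m_1,m_2,m_3,\dots$ & $\dim\cel$\\ \hline\hline
$A_{n-1}$ & $n$ & $m_d=n/d$ for $d\mid n$ & $\sum_{d\mid n}\varphi(d)\frac nd-1$\\ \hline
$B_n$, $n\geq3$ & $4$ & $n+1,\ n-1,\ 0,\ \lfloor\frac{n-1}2\rfloor$ & $2n-1+2\lfloor\frac{n-1}2\rfloor$\\ \hline
$C_n$, $n\geq2$ & $2$ & $n+1,\ n$ & $2n$\\ \hline
$D_4$ & $2$ & $5,\ 3$ & $7$\\ \hline
$D_n$, $n\geq5$ odd & $4$ & $n+1,\ n-1,\ 0,\ \frac{n-1}2$ & $3n-2$\\ \hline
$D_n$, $n\geq6$ even & $4$ & $n+1,\ n-1,\ 0,\ \frac n2-2$ & $3n-5$\\ \hline
$E_6$ & $6$ & $7,3,3,0,0,1$ & $17$\\ \hline
$E_7$ & $12$ & $8,5,2,2,0,1$ & $22$\\ \hline
$E_8$ & $60$ & $9,5,3,2,1,1$ & $29$\\ \hline
$F_4$ & $12$ & $5,3,1,1$ & $11$\\ \hline
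$G_2$ & $6$ & $3,1,1$ & $5$\\ \hline
\end{tabular}
\end{center}

We can now answer Brauner's question.

\begin{cor}\label{cor:semisimple}\leavevmode
\begin{enumerate}
\item Cellini's algebra $\cel$ is semisimple if and only if $N$ is squarefree. This happens exactly in Types $A_{n-1}$ with $n$ squarefree, $C_n$, $D_4$, $E_6$ and $G_2$.
\item If $r\geq2$, then $x_2$ does not lie in Solomon's descent algebra. In particular it is not a linear combination of flat-orbit idempotents.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By definition, $Z_0$ is the union over $i$ of the groups of $N_i$-th roots of unity. Suppose $N$ is squarefree. Each $B(Z_j)$ is a quotient of the monoid algebra of $(\Z/N,\times)$. That algebra is the tensor product, over the primes $\ell\mid N$, of the algebras $\Q[(\Z/\ell)^\times]\times\Q$, and so it is semisimple.

If instead $\ell^2\mid N$ for a prime $\ell$, then $Z_0$ contains some $\zeta$ of order $\ell^2$. The vector $[\zeta]-[1]$ is killed by $\rho_\ell^2$ and not by $\rho_\ell$. So $\rho_\ell$ is not diagonalizable over $\C$, and by Theorem \ref{thm:cellini} neither is $x_\ell$. The list of types is read from the table.

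(2) The coroot $\tilde\alpha^\vee$ is dominant and nonzero, so $\alpha_i(\tilde\alpha^\vee)\geq1$ for some $i\geq1$. For $k=2$ it corresponds in \eqref{eq:cI} to a vector $y$ with $y_0=0$ and $y_i\geq1$. Hence $c_{\{i\}}(2)>c_{\{0,i\}}(2)$. Since $r\geq2$, both $\{i\}$ and $\{0,i\}$ are cyclic descent sets. We have found two elements of $W$ with the same ordinary descent set and different coefficients in $x_2$. Flat-orbit idempotents lie in the descent algebra \cite[\S 2]{brauner}, which gives the last assertion.
\end{proof}

\subsection{Implications for Eulerian subalgebras}
Following Lam and Postnikov \cite{LP}, define the \emph{weighted cyclic descent number} $\cdes(w):=n_{\cDes(w)}$. With this statistic in place of $\des$, an Eulerian subalgebra exists in every crystallographic type.

\begin{cor}\label{cor:eulerian}
For every irreducible Weyl group, the elements
\[
\sum_{w:\ \cdes(w)=a}w,\qquad1\leq a\leq h-1,
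\]
form a basis of a commutative subalgebra of $\Q W$ with identity element $x_1^{P^\vee}$. It is semisimple except in Types $F_4$, $E_7$ and $E_8$.
\end{cor}

\begin{proof}
Take $\Lambda=P^\vee$. Then $c_I^\Lambda(k)$ depends only on $n_I$, so $\cel_\Lambda$ lies in the span of these $h-1$ elements. By Theorem \ref{thm:cellini} its dimension is $\sum_\zeta m(\zeta)-1=\sum_in_i-1=h-1$, so it equals that span. As in Corollary \ref{cor:semisimple}, it is semisimple exactly when every $n_i$ is squarefree.
\end{proof}

\begin{remark}
In Type $A$ this is the cyclic Eulerian algebra of Cellini \cite{cellinicyclic}. In Types $G_2$, $F_4$ and $E_8$ it is $\cel$ itself.
\end{remark}

\section{Future Directions}\label{sec:future}

\subsection{The ring $\VG$}
In the two cases of Example \ref{ex:classical}, the ring $\VG$ has a quadratic presentation and is the cohomology ring of a configuration space. The example of Type $A_2$ above shows that in general it is not generated in degree one.

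\begin{question}
What is a presentation of the toric Varchenko-Gelfand ring? For an exceptional Weyl group, is it the cohomology ring of a natural $W$-space?
\end{question}

\subsection{Description of the Eulerian representations}
The formula in Theorem \ref{thm:weyl1} is an alternating sum, although it describes an actual representation.

\begin{question}
Is there a uniform description of $E_p\R W$ or $E_p^\circ\R W$ without cancellation?
\end{question}

\subsection{Extension to noncrystallographic groups}
The algebra $\AOT$ is defined for every finite real reflection group, but the torus is not.

\begin{question}
For $H_3$ and $H_4$, is there a natural commuting family in $\R W$ whose eigenspaces are the graded pieces of $\AOT$?
\end{question}

\end{document}
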